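# A one-path proof of the sharp length–diameter bound for the spectral gap of a metric graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kennedy used graph surgery to find the sharp lower bound for the spectral gap of a metric graph of given length and diameter. We prove his theorem, including strictness and sharpness, in about a page. The lower bound follows by integrating $x^2+y^2\ge 2xy$ along one shortest path. A separate section deduces bounds for the higher eigenvalues.

## 1. Introduction

A *graph* $G$ is a compact connected metric graph with finitely many edges and total length $|G|>0$. Loops and multiple edges are allowed. The space $H^1(G)$ consists of the real continuous functions that are $H^1$ on each edge. The eigenvalues of the Laplacian with continuity and Kirchhoff vertex conditions are
$$0=\mu_1(G)<\mu_2(G)\le\mu_3(G)\le\cdots .$$
The main proof uses only the standard formula
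$$\mu_2(G)=\min\left\{\frac{\int_G (u')^2}{\int_G u^2}\;:\;0\ne u\in H^1(G),\ \int_G u=0\right\}\tag{1}$$
and the fact that a minimiser $\psi$ satisfies $-\psi''=\mu_2\psi$ on each edge.

For $0<D<L$, let $\omega(L,D)$ be the smallest positive solution of
$$\cos\frac{\omega D}{2}=\frac{\omega(L-D)}{2}\,\sin\frac{\omega D}{2}.\tag{2}$$

**Theorem 1.** *Let $0<D<L$ and $\omega=\omega(L,D)$.*

*(a) Every graph with $|G|\le L$ and $\operatorname{diam}G\le D$ satisfies $\mu_2(G)>\omega^2$.*

*(b) There are graphs $G_n$ of length exactly $L$ and diameter exactly $D$ with $\mu_2(G_n)\to\omega^2$.*

*(c) We have $\dfrac{4}{LD}<\omega^2<\dfrac{\pi^2}{LD}$.*

This is the main theorem of Kennedy [3, Theorem 1.1]. There, (a) is stated for $|G|=L$ and $\operatorname{diam}G=D$, and (c) has the weaker constants $1$ and $12$.

### Previous work

Kennedy, Kurasov, Malenová and Mugnolo [4, Section 7.2] proved a non-sharp bound of this type and asked for the sharp one.

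Kennedy's solution [3] is the only proof known to me. It first compares two nodal domains of an eigenfunction with stars, using the gluing and transplantation principles of [1]. It then joins the stars into a dumbbell and balances its two ends with a Hadamard variation formula. This requires simplicity, symmetry and monotonicity results for stars and dumbbells. The limiting eigenvalue is taken from [4], and strictness follows from a case analysis.

Short arguments are known for the weaker bound $4/(LD)$. For discrete graphs, see Mohar [8] and Lenz, Schmidt and Stollmann [5]. For metric graphs, it follows from the work of Naderi and Nicolussi [9]. The argument in [5] bounds the variance of a function by its oscillation, and the oscillation by Cauchy–Schwarz along a path. It ignores the mass carried by the path itself, so it does not reach $\omega^2$.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. The lower bound is proved on the given graph, with no surgery, nodal domains, rearrangement, perturbation theory or limiting process. Sharpness needs only one test function.

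The path from minimum to maximum comes from the classical argument just described. We replace Cauchy–Schwarz by a completion of the square, familiar from the work of Modica and Mortola on phase transitions [7]. This accounts exactly for the mass on the path. The graphs in (b) are those of [3, 4].

Section 3 treats the higher eigenvalues and is not needed for Theorem 1.

## 2. Proof of Theorem 1

Put $a=\omega D/2$, $s=\sin a$ and $c=\cos a$. Equation (2) says that $a\tan a=D/(L-D)$, so its smallest positive solution has $0<a<\pi/2$. Thus $s,c>0$, and
$$2a=\omega D,\qquad 2c=\omega(L-D)s.\tag{3}$$

### (a) The lower bound

Let $\psi$ be a minimiser in (1), scaled so that $\max\psi-\min\psi=2s$. Subtract a constant from $\psi$ to obtain a function $f$ with range $[-s,s]$, and set
$$W=(f')^2+\omega^2(s^2-f^2)\ \ge\ 0 .$$
Since $\psi$ has mean zero, $\int_G f^2\ge\int_G\psi^2$. Hence
$$(\mu_2-\omega^2)\int_G\psi^2\ \ge\ \int_G\big((f')^2-\omega^2f^2\big)\ =\ \int_G W-\omega^2s^2|G|.\tag{4}$$

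Let $P$ be a shortest path from a minimum point of $f$ to a maximum point, parametrised by arc length. It has no self-intersections, and $|P|\le D$. Along $P$,
$$W+\omega^2c^2=(f')^2+\omega^2(1-f^2)\ \ge\ 2\omega f'\sqrt{1-f^2}.\tag{5}$$
The right-hand side is the derivative of a function of $f$, so its integral depends only on the end values $\pm s$. Integrating and using (3), we get
$$
\begin{aligned}
\int_P W&\ \ge\ 2\omega\int_{-s}^{s}\sqrt{1-y^2}\,dy-\omega^2c^2D\\
&\ =\ 2\omega(a+sc)-\omega^2c^2D\\
&\ =\ \omega^2D+\omega^2s^2(L-D)-\omega^2c^2D\ =\ \omega^2s^2L .
\end{aligned}
$$
So (4) gives
$$(\mu_2-\omega^2)\int_G\psi^2\ \ge\ \int_{G\setminus P}W+\omega^2s^2\,(L-|G|)\ \ge\ 0 .$$

Suppose that $\mu_2=\omega^2$. Then $|G|=L>|P|$, so $G\setminus P$ contains an open interval of an edge, and $W=0$ on that interval. There $\psi$ is constant and equal to $\max\psi$ or $\min\psi$. Both values are nonzero, because $\psi\neq0$ has mean zero. This contradicts $-\psi''=\mu_2\psi$. Hence $\mu_2>\omega^2$. ∎

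### (b) Sharpness

Equality holds in (5) for $f=\sin\omega x$ on $[-D/2,D/2]$, and $W$ vanishes wherever $f$ is constantly $\pm s$. This suggests the test function.

For large $n$, put
$$\varepsilon=\frac{L-D}{2(n-1)},\qquad h=\frac D2-\varepsilon>0 .$$
Let $G_n$ be the interval $[-h,h]$ with $n$ pendant edges of length $\varepsilon$ attached at each end. Its length is $2h+2n\varepsilon=L$, and its diameter is $2h+2\varepsilon=D$.

Let $u_n=\sin\omega x$ on $[-h,h]$, extended continuously by constants to the pendant edges. By symmetry, $u_n$ has mean zero. As $n\to\infty$ we have $\omega h\to a$, so by (3)
$$
\begin{aligned}
\int_{G_n}\big((u_n')^2-\omega^2u_n^2\big)&=\omega\sin(2\omega h)-\omega^2(L-2h)\sin^2(\omega h)\\
&\longrightarrow\ \omega s\,\big(2c-\omega(L-D)s\big)=0 .
\end{aligned}
$$
Also $\int_{G_n}u_n^2\ge(L-2h)\sin^2(\omega h)\to(L-D)s^2>0$. The Rayleigh quotient of $u_n$ therefore tends to $\omega^2$. By (1) and part (a), $\mu_2(G_n)\to\omega^2$. ∎

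### (c) The size of $\omega$

By (3), $\omega L=2(a+\cot a)$. Hence $\omega^2LD=4g(a)$, where $g(t)=t^2+t\cot t$. On $(0,\pi/2)$ we have $0<t\cot t<1$, so
$$g'(t)=t+(1-t\cot t)\cot t>0 .$$
Since $g(0+)=1$ and $g(\pi/2)=\pi^2/4$, we obtain $4<\omega^2LD<\pi^2$. ∎

Both constants are optimal, because $a$ takes every value in $(0,\pi/2)$ as $D/L$ ranges over $(0,1)$. This completes the proof of the main theorem.

## 3. Supplement: higher eigenvalues

**Theorem 2.** *Let $G$ have length $L$, diameter $D$ and first Betti number $\beta$, and let $k\ge2$.*

*(a) If $k>\beta$ and $\ell:=L/(k-\beta)>D/2$, then $\mu_k(G)>\omega(2\ell,D)^2$. For $\beta=0$, this bound is the infimum of $\mu_k$ over trees of length $L$ and diameter $D$.*

*(b) In all cases, $\mu_k(G)\ge 2k/(LD)$.*

Part (a) is the case $k>\beta$ of [3, Theorem 1.2], without the assumption made there that no loop is longer than $D$. Our proof also gives strict inequality, which the approximation argument in [3] does not (see [3, Section 5]).

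With $\gamma=\ell-D/2$, Theorem 1(c) and the inequality $a\cot a<1$ give
$$\frac{2}{D\gamma+D^2/2}<\omega(2\ell,D)^2<\frac{2}{D\gamma}.$$
The lower estimate is the one stated in [3]. The upper estimate improves the stated $2/(D\gamma-D^2/6)$ whenever that number is positive.

The statement of [3, Theorem 1.2] also has a clause for $k\le\beta$, with $\ell=L/k$. That is the inequality of [3, Conjecture 5.1]. The proof in [3] rests on having at least $k-\beta$ nodal domains, and it does not appear to cover this clause. **I do not prove that clause or the conjecture.** Part (b) proves the corresponding explicit bound $2/(D\gamma+D^2/2)=2k/(LD)$ for every graph.

### Proof of (a)

Put $\omega=\omega(2\ell,D)$ and $Q_H(f)=\int_H\big((f')^2-\omega^2f^2\big)$.

We use an elementary fact: a subset of a tree with diameter at most $D$ lies within distance $D/2$ of a single point. To see this, take the midpoint of a longest segment with ends in the closure of the set. The path from any point to at least one of these two ends passes through that midpoint.

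**Step 1.** *If $j\ge2$ and $T$ is a tree with $\operatorname{diam}T\le D$ and $|T|\le j\ell$, then $\mu_j(T)>\omega^2$.*

We use induction on $j$. If $|T|\le2\ell$, and in particular if $j=2$, apply Theorem 1(a).

Otherwise, root $T$ at a point $o$ within $D/2$ of all its points. Let $T_x$ be the set of points whose path to $o$ contains $x$. The function $x\mapsto|T_x|$ is upper semicontinuous, so we can choose $x$ farthest from $o$ subject to $|T_x|\ge\ell$.

Let $B$ be the closure of a component of $T_x\setminus\{x\}$. Then $|B|\le\ell$, since $|B|$ is the limit of $|T_y|<\ell$ as $y\to x$ in that component. Also, $B$ lies within $D/2$ of $x$. Two copies of $B$ joined at $x$ therefore form a graph of length at most $2\ell$ and diameter at most $D$. If $f(x)=0$, the odd extension of $f|_B$ to this graph has mean zero. By Theorem 1(a), $Q_B(f)>0$ unless $f|_B=0$.

The remainder $T'=(T\setminus T_x)\cup\{x\}$ is either a point, which we ignore, or a tree of length at most $(j-1)\ell$ and diameter at most $D$. By induction, $Q_{T'}$ is positive definite on the functions orthogonal to the first $j-2$ eigenfunctions of $T'$.

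Adding the condition $f(x)=0$, we see that $Q_T$ is positive definite on a subspace of $H^1(T)$ of codimension at most $j-1$. This subspace contains a nonzero combination of the first $j$ eigenfunctions of $T$. Hence $\mu_j(T)>\omega^2$.

**Step 2.** *$G$ can be cut into at most $\beta+1$ trees $T_i$ of diameter at most $D$.*

Let $Z$ be the set of midpoints of the $\beta$ edges outside a spanning tree. Cutting $G$ at $Z$ gives a tree. Let $A$ be the set of points of $G$ at distance more than $D/2$ from every point of $Z$.

A shortest path between two points of $A$ has length at most $D$, so it avoids $Z$. Thus $A$ has diameter at most $D$ in the cut tree, and it lies within $D/2$ of one point $o$. Every point of $G$ is then within $D/2$ of $S=Z\cup\{o\}$.

Make the points of $S$ vertices, and take a spanning forest of shortest paths to $S$. Cut each remaining edge at its point farthest from $S$; if that point is an endpoint, detach the edge there. All distances to $S$ are preserved. We obtain one tree for each point of $S$, lying within $D/2$ of that point.

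**Step 3.** *Counting eigenvalues.*

If $k=\beta+1$, then $L=\ell$, and Theorem 1(a) gives $\mu_k\ge\mu_2>\omega^2$.

Now let $k\ge\beta+2$, and suppose that $\mu_k(G)\le\omega^2$. Let $N_i\ge1$ be the number of eigenvalues of $T_i$ in $[0,\omega^2]$, counted with multiplicity. Cutting enlarges $H^1$, so $\sum_i N_i\ge k$ by the min–max principle.

Since there are at most $\beta+1$ trees, some $N_i$ is at least $2$, and at most $\beta$ of them equal $1$. By Step 1, $|T_i|>N_i\ell$ whenever $N_i\ge2$. Summing over these trees gives $L>(k-\beta)\ell=L$, a contradiction.

**Sharpness for trees.** Let $\ell=L/k$, and take the graph $G_n$ of Section 2 with length $2\ell$ and diameter $D$. Join $k$ copies of its right half at the point $0$. The resulting tree has length $L$ and diameter $D$. The $k$ copies of the right half of $u_n$, each extended by zero, have supports meeting only at $0$, and their Rayleigh quotients tend to $\omega^2$. By min–max and the lower bound, $\mu_k\to\omega^2$ along these trees. ∎

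### Proof of (b)

We use a spectral embedding (compare [6]) and Jung's theorem [2]: a subset of $\mathbb R^d$ of diameter at most $\delta$ lies in a closed ball of squared radius $\delta^2d/(2d+2)$.

Let $\psi_2,\dots,\psi_k$ be orthonormal eigenfunctions for $\mu_2,\dots,\mu_k$, and put
$$F=\big(\psi_j/\sqrt{\mu_j}\big)_{j=2}^k:G\to\mathbb R^{k-1}.$$
For every unit vector $v$ we have $\int_G(v\cdot F')^2=1$. Cauchy–Schwarz along a shortest path therefore gives $|F(x)-F(y)|^2\le D$ for all $x,y\in G$.

By Jung's theorem, there is $z\in\mathbb R^{k-1}$ with $|F-z|^2\le D(k-1)/(2k)$ on $G$. Since $F$ has mean zero,
$$\frac{k-1}{\mu_k}\le\sum_{j=2}^k\frac1{\mu_j}=\int_G|F|^2\le\int_G|F-z|^2\le\frac{(k-1)LD}{2k}.\qquad∎$$
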